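\documentclass[a4paper]{article}

\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[a4paper,top=3cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{remark}{Remark}

\def\QQ{\mathbb{Q}}
\def\RR{\mathbb{R}}
\def\ZZ{\mathbb{Z}}
\def\Zp{\mathbb{Z}[\tfrac1p]}
\def\GL{\mathrm{GL}}
\def\ba{\mathbf{a}}
\def\bb{\mathbf{b}}
\def\bc{\mathbf{c}}
\def\be{\mathbf{e}}
\def\bal{\boldsymbol{\alpha}}
\newcommand{\ab}[1]{|#1|_\infty}

\title{On the Ranks for which the $p$--adic Jacobi--Perron Algorithm Stops}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Murru and Terracini proved that their $p$--adic Jacobi--Perron algorithm stops on every $m$--tuple of rational numbers. In this paper, we find the optimal form of this theorem in terms of the rank of the input, that is, the dimension of the $\QQ$--vector space spanned by $1$ and its coordinates. For every odd prime $p$ and every $m\geq2$, we prove that the algorithm stops on all the inputs of rank $r$ if and only if either $r=1$, or $r=2$, $p\geq13$ and $(p-1)^{m-1}<p^{m-2}$. In the latter case, every $m$--tuple from a quadratic subfield of $\QQ_p$ has a finite expansion. We also show that the first rank for which finiteness fails is always attained by a periodic expansion. Finally, we prove that a rational input of height $H$ requires fewer than $2+\log H/\log\frac{2p}{p+1}$ steps in any dimension. This improves the known bound, and it is the best bound independent of $m$, up to an additive constant.
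\end{abstract}

\section{Introduction}

The continued fraction of a real number is finite exactly when the number is rational, and Lam\'e's theorem bounds its length by a multiple of the logarithm of the denominator. In the field $\QQ_p$, for an odd prime $p$, Browkin \cite{Bro} obtained finite expansions for all the rational numbers by replacing the floor function with the function $s$ that sends $\alpha\in\QQ_p$ to the unique element of
$$\mathcal Y=\Zp\cap\left(-\tfrac p2,\tfrac p2\right)$$
congruent to $\alpha$ modulo $p\ZZ_p$. The length of these expansions is studied in \cite{BE}, and a survey of the subject is given in \cite{Rom}.

Murru and Terracini \cite{MT1} used the same function to define multidimensional continued fractions (MCFs) in $\QQ_p$. Their \emph{$p$--adic Jacobi--Perron algorithm} takes an input $\bal=(\alpha_0^{(1)},\ldots,\alpha_0^{(m)})\in\QQ_p^m$ and iterates
\begin{equation}\label{eq:JP}
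a_n^{(i)}=s(\alpha_n^{(i)}),\qquad
\alpha_{n+1}^{(1)}=\frac1{\alpha_n^{(m)}-a_n^{(m)}},\qquad
\alpha_{n+1}^{(i+1)}=\frac{\alpha_n^{(i)}-a_n^{(i)}}{\alpha_n^{(m)}-a_n^{(m)}},
\end{equation}
stopping when $\alpha_n^{(m)}=a_n^{(m)}$. We define the \emph{rank} of $\bal$ as
$$\dim_\QQ\left(\QQ+\QQ\alpha_0^{(1)}+\ldots+\QQ\alpha_0^{(m)}\right).$$
The finiteness theorem of \cite{MT1} says that the algorithm stops on every input of rank $1$. The same paper shows that it never stops in rank $m+1$, and raises the problem of describing the inputs with a finite expansion.

Over the reals, the Jacobi--Perron algorithm detects rational dependence for $m=2$, but not in higher dimension, see \cite{DFP,Schw}. Over $\QQ_p$, dependent inputs with a periodic expansion exist already for $m=2$ \cite{MT2}. Finiteness for dependent inputs was obtained in \cite{MT2} under conditions on the valuations of the partial quotients, and in \cite{MT3}, for $m=2$, under a condition on the speed of convergence. These hypotheses concern the expansion rather than the input. As far as we know, no rank other than $1$ was known to force finiteness. Regarding the number of steps, the bound of \cite{MT3} for $m=2$ and rational inputs of height $H$ is $\log H/\log(1/\tilde x)+O(1)$, where $\tilde x$ is the positive root of $X^3-\frac12X^2-\frac1{2p}X-\frac1{p^3}$.

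In this paper, we determine all the ranks that force finiteness. Let
\begin{equation}\label{eq:rpm}
r(p,m)=\begin{cases}2&\text{if $p\geq13$ and $(p-1)^{m-1}<p^{m-2}$,}\\ 1&\text{otherwise.}\end{cases}
\end{equation}
Our main result (Theorem \ref{thm:main}) is that \emph{the algorithm stops on all the inputs of rank $r$ if and only if $r\leq r(p,m)$}, and that $r(p,m)+1$ is the least degree of a number field containing an input with a periodic MCF. The inequality in \eqref{eq:rpm} holds from a dimension close to $p\log p$ onwards. For instance, all the $m$--tuples from quadratic subfields of $\QQ_{13}$ have a finite expansion when $m\geq34$, and this is false for every $2\leq m\leq33$.

In Section \ref{sec:pre}, we fix the notation. In Section \ref{sec:fin}, we enclose the remainders of the algorithm in a sequence of convex bodies. This yields a Lam\'e type theorem, valid in every dimension, in which $\tilde x$ is replaced by the smaller number $\frac{p+1}{2p}$. It also yields finiteness in rank $2$. In Section \ref{sec:per}, we turn suitable real linear recurrences into periodic MCFs of small rank. In Section \ref{sec:opt}, we exhibit the required recurrences, prove the main theorem and give some examples. We do not give a test for an individual input of rank between $r(p,m)+1$ and $m$, and we do not determine the best Lam\'e constant for a fixed $m$.

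\section{The algorithm and its linear relations}\label{sec:pre}

Throughout, $p$ is an odd prime, $q=\frac{p-1}2$ and $m\geq2$. We write $v$ and $|\cdot|$ for the $p$--adic valuation and norm, $\ab{\cdot}$ for the Euclidean absolute value, and $\be_i$ for the vectors of a standard basis. We put
$$\omega=\frac p{p-1},\qquad L_p=\frac{\log p}{\log\omega}.$$
The number $L_p$ is not an integer, and $(p-1)^{m-1}<p^{m-2}$ is equivalent to $m>L_p+1$.

As in \cite{MT1}, we write \eqref{eq:JP} as a Euclidean algorithm. Let $(x_0^{(1)},\ldots,x_0^{(m+1)})$ be a non--zero multiple of $(\bal,1)$ and put $z_n=x_n^{(m+1)}$. As long as $z_n\neq0$, step $n$ consists of
\begin{equation}\label{eq:euclid}
a_n^{(i)}=s\big(x_n^{(i)}/z_n\big),\qquad x_{n+1}^{(1)}=z_n,\qquad x_{n+1}^{(i+1)}=x_n^{(i)}-a_n^{(i)}z_n,\qquad i=1,\ldots,m.
\end{equation}
We call a vector \emph{dominant} if its first entry has $p$--adic norm strictly larger than each of the others, and we call $\ba\in\mathcal Y^m$ \emph{admissible} if $(\ba,1)$ is dominant. For $n\geq1$, the vector $(x_n^{(i)})_i$ is dominant, the vector $\ba_n=(a_n^{(i)})_i$ is admissible, and
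$$k_n=v(z_n)-v(z_{n-1})=-v(a_n^{(1)})\geq1.$$

Conversely, every infinite sequence $(\ba_n)_{n\geq0}$ of admissible vectors is the expansion of some input. Indeed, the inverse of step $n$ of \eqref{eq:JP} maps $\ba_{n+1}+p\ZZ_p^m$ continuously into $\ba_n+p\ZZ_p^m$, and these sets are compact. This input is unique, because an infinite expansion converges to its input \cite{MT1}.

Following \cite{MT2}, we study linear relations through the recurrence
\begin{equation}\label{eq:S}
S_{n+1}=a_n^{(1)}S_n+\ldots+a_n^{(m)}S_{n+1-m}+\varepsilon S_{n-m},\qquad n\geq0.
\end{equation}
The relevant case is $\varepsilon=1$, but it is convenient to allow $\varepsilon=\pm1$. Replacing $S_n$ by $\varepsilon^{\lfloor n/(m+1)\rfloor}S_n$ brings us back to $\varepsilon=1$. It only changes some signs of the $a_n^{(i)}$, in a periodic way. We call $\Sigma_n=(S_n,\ldots,S_{n-m})$ the \emph{state} at time $n$.

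\begin{lemma}\label{lem:rel}
Let $(\ba_n)$ be the infinite expansion of $\bal$, let $(S_n)$ be a rational solution of \eqref{eq:S} with $\varepsilon=1$, and put $I=S_0\alpha_0^{(1)}+\ldots+S_{1-m}\alpha_0^{(m)}+S_{-m}$.
\begin{itemize}
\item[a)] If $(S_n)$ is bounded in $\QQ_p$, then $I=0$.
\item[b)] If $\Sigma_n$ is dominant for some $n\geq1$, then so are all the later states, and $I\neq0$.
\end{itemize}
\end{lemma}
\begin{proof}
Take $z_0=1$. By \eqref{eq:euclid} and \eqref{eq:S}, the sum $\sum_{i=1}^{m+1}x_n^{(i)}S_{n+1-i}$ does not depend on $n$, so it equals $I$. Since $x_n^{(i)}\to0$ in $\QQ_p$, we get $a)$. In case $b)$, the first term of this sum is larger in norm than the others, and the same holds on the right side of \eqref{eq:S}.
\end{proof}

\section{Finiteness for inputs of rank one and two}\label{sec:fin}

If $n\geq1$ and $k_n=1$, then $a_n^{(2)},\ldots,a_n^{(m)}$ are integers, so their absolute values are at most $q$. Accordingly, we put
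$$g_n=q\quad\text{if $n\geq1$ and $k_n=1$},\qquad g_n=\frac p2\quad\text{otherwise}.$$
Let $V\subset\QQ_p$ be the $\QQ$--span of the $x_0^{(i)}$, which contains all the $x_n^{(i)}$. For $u$ in the real vector space $V\otimes_\QQ\RR$, we denote by $[u]$ the segment from $-u$ to $u$. Given a compact convex set $K_0=-K_0$ in this space, we define
$$K_{n+1}=K_n+g_n[z_n].$$

\begin{lemma}\label{lem:bodies}
If all the $x_0^{(i)}$ lie in $K_0$, then $x_n^{(i)}\in K_n$ for all $n$ and $i$. If $p\geq7$ and all the $x_0^{(i)}$ lie in $\frac12K_0$, then $x_n^{(i)}\in(1-p^{-i})K_n$ for all $n$ and $i$.
\end{lemma}
\begin{proof}
We use induction on $n$. From $z_n\in K_n$ we get $(1+g_n)z_n\in K_{n+1}$, hence $x_{n+1}^{(1)}\in\frac1{1+q}K_{n+1}$. If $i\geq2$ or $n=0$, then $x_{n+1}^{(i+1)}\in x_n^{(i)}+g_n[z_n]$. For $n\geq1$, the inequality $\ab{a_n^{(1)}}\leq g_n+\frac12$ gives
$$x_{n+1}^{(2)}\in\Big(\frac1{1+q}+\frac12\Big)K_n+g_n[z_n].$$
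The coefficient of $K_n$ is at most $1$, and it is at most $1-\frac1p$ if $p\geq7$. This proves the first claim. For the second one, it remains to note that $g_n[z_n]\subset(p-1)K_n$ implies
$$(1-p^{-i})K_n+g_n[z_n]\subset(1-p^{-i-1})K_{n+1}.\qedhere$$
\end{proof}

\subsection{The number of steps for rational inputs}

The \emph{height} of $\bal\in\QQ^m$ is $\max_i\ab{x_0^{(i)}}$, when the $x_0^{(i)}$ are chosen to be coprime integers.

\begin{theorem}\label{thm:lame}
Let $\lambda=\frac{2p}{p+1}$. On a rational input of height at most $H$, the algorithm performs fewer than $2+\log H/\log\lambda$ steps. Conversely, if $H\geq3$ is an integer and $m\geq\log(H/3)/\log\lambda$, then some rational input of height at most $H$ requires more than $\log(H/3)/\log\lambda$ steps.
\end{theorem}
\begin{proof}
We apply Lemma \ref{lem:bodies} with $K_0=[-H,H]$, noting that $K_{j+1}\subset(1+g_j)K_j$. Suppose that $n\geq1$ and $z_n\neq0$. Since $z_n\in\Zp$ and $v(z_n)\geq k_1+\ldots+k_n$, we have
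$$p^{k_1+\ldots+k_n}\leq\ab{z_n}\leq H\Big(1+\frac p2\Big)\prod_{j=1}^{n-1}(1+g_j).$$
Now $1+g_j\leq p^{k_j}/\lambda$ and $1+\frac p2<p^{k_n}$. Hence $\lambda^{n-1}<H$, which is the first claim.

For the converse, let $n=\lfloor\log(H/3)/\log\lambda\rfloor$ and $R_0=H$. For $j=0,\ldots,n$, let $z_j$ be the largest integer not exceeding $R_j$ with $v(z_j)=j$, and put $R_{j+1}=R_j+qz_j$. Then $z_j>R_j-2p^j$, so that
$$R_{j+1}+2p^{j+1}\geq(q+1)(R_j+2p^j).$$
It follows that $R_j\geq(q+1)^jH-2p^j\geq p^j$ for $j\leq n$, and so $0<z_j\leq R_j$. By induction on $j$, every integer in $[-R_j,R_j]$ is the sum of an integer in $[-H,H]$ and of a combination of $z_0,\ldots,z_{j-1}$ with integer coefficients in $[-q,q]$. Thus we can choose integers $c_{jl}\in[-q,q]$ such that
$$x_0^{(m+1-j)}=z_j+\sum_{l<j}c_{jl}z_l\in[-H,H],\qquad j=0,\ldots,n.$$
Let the other $x_0^{(i)}$ be zero. Since $v(z_l)=l$, step $l$ of \eqref{eq:euclid} removes from each of these sums exactly the term $c_{jl}z_l$. Hence the first $n+1$ divisors of the algorithm are $z_0,\ldots,z_n$.
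\end{proof}

\begin{remark}
At $X=1/\lambda$, the polynomial $X^3-\frac12X^2-\frac1{2p}X-\frac1{p^3}$ equals $\frac{X(X-1)}{2p}-\frac1{p^3}<0$. Hence $1/\lambda<\tilde x$, and for every $p$ the coefficient of $\log H$ is smaller than the one in \cite{MT3}.
\end{remark}

\subsection{Inputs of rank two}

In the plane, adding $g[u]$ with $u\in K$ can multiply the area of $K$ by $2g+1$. The next lemma shows that in the long run the factor is at most $2g$, provided that $g\geq3+2\sqrt2$. The same constant appears in the work of Beaucoup, Borwein, Boyd and Pinner \cite{BBBP} on the two smallest roots of power series with coefficients in $[-g,g]$. Their setting corresponds to recurrences with constant coefficients.

\begin{lemma}\label{lem:hex}
Let $\mathcal H\subset\RR^2$ be the hexagon with vertices $(\pm1,\pm1)$ and $(0,\pm\sqrt2)$. Suppose that $K_0=\mathcal H$ and $K_{j+1}=K_j+\gamma_j[u_j]$, where $u_j\in K_j$ and $\gamma_j\geq3+2\sqrt2$. Then
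$$\ab{\det(u,u')}\leq2\prod_{j=0}^{n-1}(2\gamma_j)\qquad\text{for all }u,u'\in K_n.$$
\end{lemma}
\begin{proof}
The case $n=0$ is clear, and we proceed by induction. Each of $u_1,\ldots,u_{n-1},u,u'$ is a point of $\mathcal H$ plus a combination of the previous $\gamma_ju_j$ with coefficients in $[-1,1]$. Keep these points and coefficients fixed, and let $u_0$ vary in $\mathcal H$. The hypotheses remain true, while $u=y+tu_0$ and $u'=y'+t'u_0$ with $y,y',t,t'$ fixed. Thus $\det(u,u')$ is an affine function of $u_0$, and we may assume that $u_0$ is a vertex. By symmetry, $u_0=(0,\sqrt2)$ or $u_0=(1,1)$.

It suffices to find a matrix $A$ with $K_1\subset A\mathcal H$ and $\ab{\det A}\leq2\gamma_0$, since we can then enlarge $K_1$ to $A\mathcal H$ and apply the inductive hypothesis. Let $\tau=\sqrt2-1$. We have $\mathcal H=[\be_2]+\mathcal R$, where $\mathcal R$ is the rhombus with vertices $\pm\be_1$, $\pm\tau\be_2$.

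If $u_0=(0,\sqrt2)$, then $A=\mathrm{diag}(1,1+\sqrt2\gamma_0)$ works. If $u_0=(1,1)$, define $A\be_1=(1,-1)$ and $A\be_2=\gamma_0u_0$. Then $\det A=2\gamma_0$ and $A\mathcal H=\gamma_0[u_0]+A\mathcal R$, so we need $\mathcal H\subset A\mathcal R$. The set $A\mathcal R$ is given by
$$\frac{\ab{x-y}}2+\frac{\ab{x+y}}{2\tau\gamma_0}\leq1.$$
All the vertices of $\mathcal H$ satisfy this inequality, because $\gamma_0\geq\tau^{-2}$.
\end{proof}

\begin{theorem}\label{thm:two}
If $p\geq13$ and $(p-1)^{m-1}<p^{m-2}$, then the algorithm stops on every input of rank $2$. More precisely, if $1,\alpha_0^{(1)},\ldots,\alpha_0^{(m)}$ have integer coordinates in $[-H,H]$ with respect to some basis of their $\QQ$--span, then it performs at most $p^{m+1}\log(8p^mH^2)$ steps.
\end{theorem}
\begin{proof}
We take $z_0=1$ and compute determinants in the given basis of $V$. For $n\geq1$, put
$$\delta_n^{(i)}=\det(x_n^{(1)},x_n^{(i)})\in\Zp,\qquad i=2,\ldots,m+1.$$
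These numbers are not all zero, since the $x_n^{(i)}$ span $V$ and $x_n^{(1)}\neq0$. Let $e_n$ be their least valuation, and let $t_n\in\{2,\ldots,m+1\}$ be the largest index at which it is attained. We have $\delta_{n+1}^{(i+1)}=\det(z_n,x_n^{(i)})$, and in particular $e_1\geq0$. The identity $\det(x,y)w+\det(y,w)x+\det(w,x)y=0$ holds in $V$, hence in $\QQ_p$, and it gives
$$\delta_{n+1}^{(2)}=-\delta_n^{(m+1)},\qquad
\delta_{n+1}^{(i+1)}=\frac{z_n}{x_n^{(1)}}\,\delta_n^{(i)}-\frac{x_n^{(i)}}{x_n^{(1)}}\,\delta_n^{(m+1)},\qquad i=2,\ldots,m.$$
The first fraction has valuation $k_n$ and the second one has positive valuation. We claim that
\begin{equation}\label{eq:pot}
2g_n\leq p^{\,e_{n+1}-e_n}\,\omega^{\,t_n-t_{n+1}},\qquad n\geq1.
\end{equation}
Let $f=v(\delta_n^{(m+1)})-e_n\in[0,\infty]$. There are three cases.
\begin{itemize}
\item If $f\geq k_n$, then $t_n\leq m$, $e_{n+1}=e_n+k_n$ and $t_{n+1}=t_n+1$. The right side of \eqref{eq:pot} is $p^{k_n-1}(p-1)$, which is at least $2g_n$.
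\item If $0<f<k_n$, then $e_{n+1}=e_n+f$ and $t_{n+1}=2$. The right side is at least $p$.
\item If $f=0$, then $t_n=m+1$, $e_{n+1}=e_n$ and $t_{n+1}=2$. The right side is $\omega^{m-1}$, which exceeds $p$ by hypothesis.
\end{itemize}
Suppose that the algorithm performs steps $0,\ldots,n-1$. Multiplying the inequalities \eqref{eq:pot} and using $2g_0=p$, we obtain $\prod_{j<n}(2g_j)\leq p\,\omega^{m-1}p^{e_n}\leq p^{m+e_n}$.

Now take $K_0=2H\mathcal H$ and $\eta=p^{-m-1}$. By Lemma \ref{lem:bodies}, $u_j=z_j/(1-\eta)$ lies in $K_j$. Moreover, $K_{j+1}=K_j+\gamma_j[u_j]$, where $\gamma_j=(1-\eta)g_j\geq6(1-\eta)>3+2\sqrt2$. A non--zero element of $\Zp$ of valuation $e_n$ has absolute value at least $p^{e_n}$. Therefore Lemma \ref{lem:hex} yields
$$p^{e_n}\leq\ab{\delta_n^{(t_n)}}\leq8H^2(1-\eta)^n\prod_{j<n}(2g_j)\leq8H^2(1-\eta)^np^{m+e_n},$$
and so $n\eta\leq\log(8p^mH^2)$.
\end{proof}

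\section{A construction of periodic MCFs of small rank}\label{sec:per}

By Lemma \ref{lem:rel}, a MCF has rank at most $m+1-d$ if \eqref{eq:S} has $d$ independent rational solutions that are bounded in $\QQ_p$. We look for them as a single sequence of vectors in $\ZZ^d$, obtained by rounding a solution of a real recurrence.

\subsection{Expanding patterns}

For a row vector $\kappa\in\RR^{m+1}$, let $C[\kappa]$ be the companion matrix with first row $\kappa$ and with ones below the diagonal. Put $C(\ba)=C[(\ba,\varepsilon)]$, so that \eqref{eq:S} reads $\Sigma_{n+1}=C(\ba_n)\Sigma_n$ on column vectors.

\begin{definition}
A \emph{pattern of rank $r$}, where $2\leq r\leq m$, consists of a sign $\varepsilon$, a real vector $\bc\in[-\frac p2,\frac p2]^m$ and one of the following two sets of data, in which $d=m+1-r$.
\begin{itemize}
\item Type I: $h=1$ and $w=d$.
\item Type II: $r=2$, $h=w=m$, and an admissible vector $\bb$ with $|b^{(1)}|=p$ and $|b^{(m)}|=1$.
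\end{itemize}
Its matrix is $M=C(\bb)^{h-1}C(\bc)$, the first factor being absent in type I. The pattern is \emph{expanding} if the product of the $d$ largest moduli of the complex eigenvalues of $M$ exceeds $p^{dh/w}$.
\end{definition}

Since $\det M=\pm1$, this means that the product of the $r$ smallest moduli is less than $p^{-1}$ in type I, and less than $p^{1-m}$ in type II. We call a time $n$ \emph{free} if $h$ divides $n$. The recurrence of the pattern is \eqref{eq:S} with coefficients $\bc$ at the free times and $\bb$ at the other times. The next lemma rests on the pole placement theorem of control theory \cite{Won}, whose short proof in our case is included.

\begin{lemma}\label{lem:model}
Given an expanding pattern, there is $\kappa\in\RR^{m+1}$ such that $C(\bb)^{h-1}C[\kappa]$ is nilpotent. Moreover, after a small change of $\bc$, we have $\bc\in(-\frac p2,\frac p2)^m$ and the recurrence of the pattern has a solution $(\sigma_n)_{n\geq-m}$ in $\RR^d$ such that:
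\begin{itemize}
\item[a)] $\sigma_{n+N_0}=D\sigma_n$ for a positive multiple $N_0$ of $w$ and a matrix $D$ with $\ab{\det D}>p^{dN_0/w}$;
\item[b)] $\sigma_n,\ldots,\sigma_{n+1-m}$ span $\RR^d$ at every free time $n$.
\end{itemize}
\end{lemma}
\begin{proof}
We have $C(\bb)^{h-1}C[\kappa]=M_0+B\kappa$, where $B=C(\bb)^{h-1}\be_1$ and $M_0$ does not depend on $\kappa$. Whether $B$ is a cyclic vector for $M_0+B\kappa$ does not depend on $\kappa$, and we claim that it is one. This is clear in type I.

In type II, $B$ is cyclic for $A=C(\bb)$. It is then cyclic for $A^m$ provided that distinct eigenvalues of $A$ have distinct $m$--th powers, since in that case $A$, being invertible, is a polynomial in $A^m$. By the Newton polygon, the characteristic polynomial $X^{m+1}-b^{(1)}X^m-\ldots-b^{(m)}X-\varepsilon$ has one root of norm $p$ and $m$ roots of norm less than $1$ in $\overline\QQ_p$. Suppose that $\zeta\neq\zeta'$ are roots with $\zeta^m=\zeta'^m$, so that both have norm less than $1$. Subtracting their equations and dividing by $\zeta-\zeta'$, we get $|b^{(m)}|<1$, a contradiction. The claim follows.

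Since $B$ is cyclic, the formula
$$\det(X-M_0-B\kappa)=\det(X-M_0)\Big(1-\sum_{j\geq0}\kappa M_0^jB\,X^{-j-1}\Big)$$
defines an injective, hence bijective, affine map from $\RR^{m+1}$ to the real monic polynomials of degree $m+1$. The polynomial $X^{m+1}$ gives the required $\kappa$.

The constant term of the above polynomial is $\pm\kappa_{m+1}$. Thus, varying $\bc$, we can make any small change in the other coefficients of the characteristic polynomial of $M$. We move $\bc$ into the open cube, and then arrange that the eigenvalues of $M$ are simple, have arguments in $\pi\QQ$, and have equal moduli only when they are conjugate. The pattern remains expanding.

For a suitable multiple $N_0$ of $w$, the matrix $M^{N_0/h}$ is now diagonalizable over $\RR$. Choose $d$ independent real eigenvectors, corresponding to the $d$ largest moduli, as the initial states of the $d$ coordinates of $\sigma_n$. This gives $a)$.

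The smallest modulus belongs to at most two eigenvalues, and $r\geq2$. Hence the chosen eigenvectors lie in a proper $M$--invariant subspace $E$. If $b)$ failed, then $E$ would contain $\be_{m+1}$, and so it would contain the cyclic vector $M\be_{m+1}=\varepsilon B$. This is impossible.
\end{proof}

\subsection{Two arithmetic lemmas}

Fix a pattern and an integer $k\geq2$. Put $\nu_n=k$ for $w\leq n<2w$ and $\nu_n=1$ for the other $n\geq0$. At the times that are not free, we prescribe the admissible vectors
\begin{equation}\label{eq:fixed}
\ba_n=\bb\quad\text{if }\nu_n=1,\qquad\ba_n=\bb+p^{-k}\be_1\quad\text{if }\nu_n=k.
\end{equation}
For these vectors, $v(a_n^{(1)})=-\nu_n$ and the other entries are integers. For vectors $S_n\in\QQ_p^d$ and a free time $n$, consider the condition
\begin{itemize}
\item[$(A_n)$] $S_{n-1},\ldots,S_{n-d}$ are a basis of a $\ZZ_p$--lattice $\Lambda_n$, and $S_n\equiv p^{\nu_n}S_{n-d}\pmod{p^{\nu_n+1}\Lambda_n}$.
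\end{itemize}

\begin{lemma}\label{lem:padic}
Assume $(A_n)$. There is $t_0\in\Lambda_n$ with the following property. If $S_{n+1}\equiv t_0$ modulo $p^{(m+1)k+1}\Lambda_n$, and $S_{n+2},\ldots,S_{n+h}$ are given by \eqref{eq:S} and \eqref{eq:fixed}, then $(A_{n+h})$ holds and $S_{n+1},\ldots,S_{n+h}\in\Lambda_n$. If $w$ divides $n$ and we proceed in this way up to time $n+w$, then $\Lambda_{n+w}=p^{\nu_n}\Lambda_n$.
\end{lemma}
\begin{proof}
Let $\nu=\nu_n$. In type I, $(A_n)$ gives $p^\nu\Lambda_n\subset\Lambda_{n+1}\subset\Lambda_n$, and we take $t_0=p^{\nu_{n+1}}S_{n+1-d}$. The last claim follows from the congruences $S_{n+i}\equiv p^\nu S_{n+i-d}\pmod{p^{\nu+1}\Lambda_n}$ for $0\leq i<d$.

In type II we have $d=m-1$. For $1\leq i\leq m$, the vector $S_{n+i}$ is an affine function of $S_{n+1}$, whose linear part is a scalar of norm $p^{(i-1)\nu}$. Hence there is a unique value $t_0$ of $S_{n+1}$ for which $S_{n+m}=p^{\nu_{n+m}}S_{n+1}$. Take this value, and let $\mu$ be the largest size of $S_{n+1},\ldots,S_{n+m-1}$ in the norm with unit ball $\Lambda_n$. Equations \eqref{eq:S} at the times $n+1,\ldots,n+m-1$ give $p^\nu\mu\leq\max\{\mu,1\}$, so $\mu\leq p^{-\nu}$.

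Modulo $p\Lambda_n$, the same equations say that, for $1\leq i\leq m-1$, the vector $-a_{n+i}^{(1)}S_{n+i}$ equals $\varepsilon S_{n+i-m}$ plus an integer combination of $S_{n+i-m+1},\ldots,S_{n-1}$. This system is triangular, so $S_{n+1},\ldots,S_{n+m-1}$ are a basis of $p^\nu\Lambda_n$, and $(A_{n+m})$ holds. The allowed changes of $S_{n+1}$ move each $S_{n+i}$ by an element of $p^{2k+1}\Lambda_n$, which does not affect these conclusions.
\end{proof}

\begin{lemma}\label{lem:sieve}
Let $Y\subset\Zp^d$ be a $\Zp$--submodule with cyclic quotient of finite order $Q$. Given $t_1\in\ZZ^d$, $K\geq0$ and $\delta>0$, there is a generator $t$ of the quotient such that $t\in t_1+p^K\ZZ^d$ and $t-t_1=O(p^KQ^\delta)$. The implied constant depends only on $d$ and $\delta$.
\end{lemma}
\begin{proof}
Let $\phi:\Zp^d\to\ZZ/Q\ZZ$ be the quotient map, and note that $p\nmid Q$. For each prime $l\mid Q$, let $i(l)$ be the last index $i$ with $\phi(\be_i)\not\equiv0\pmod l$. We choose the coordinates of $(t-t_1)/p^K$ one after the other. The $i$--th one has to avoid a single class modulo each $l$ with $i(l)=i$. If $Q$ has $o$ prime factors, inclusion--exclusion shows that at least $2^{-o}U-2^o$ among $U$ consecutive integers do so. It suffices to take $U=4^o+1=O(Q^\delta)$.
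\end{proof}

\subsection{From patterns to periodic expansions}

\begin{theorem}\label{thm:per}
Suppose that there is an expanding pattern of rank $r$, and let $d=m+1-r$. Then there are a purely periodic sequence of admissible vectors $(\ba_n)$ and a solution $(S_n)$ of \eqref{eq:S} in $\QQ^d$, with $\varepsilon=1$, such that:
\begin{itemize}
\item[a)] $(S_n)$ is $p$--adically bounded and $S_0,\ldots,S_{-m}$ span $\QQ^d$;
\item[b)] for infinitely many $n$, there is a dominant $\xi\in\ZZ^m$ with $\sum_{i=1}^m\xi_iS_{n+1-i}=0$.
\end{itemize}
In particular, there is an input of rank at most $r$ with a purely periodic expansion.
\end{theorem}
\begin{proof}
We work with the sign $\varepsilon$ of the pattern, since it can be removed at the end as in Section \ref{sec:pre}. Let $\kappa,\sigma_n,N_0,D$ be as in Lemma \ref{lem:model} and put $\Sigma^*=(\sigma_0,\ldots,\sigma_{-m})$. Matrices in $\GL_d(\RR)$ act on states entry by entry.

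\medskip\noindent\emph{Step 1: perturbing the real solution.}
Let $\mathcal O$ be the set of tuples $(u_1,u_0,\ldots,u_{-m})$ of vectors of $\RR^d$ such that $u_0,\ldots,u_{1-m}$ span $\RR^d$ and
$$u_1=\sum_{i=1}^ma^{(i)}u_{1-i}+\varepsilon u_{-m}\qquad\text{for some }\ba\in\left(-\tfrac p2,\tfrac p2\right)^m.$$
This set is open and invariant under $\GL_d(\RR)$. It contains $(\sigma_{n+1},\ldots,\sigma_{n-m})$ for every free $n$.

Given a real initial state $\Sigma=(u_0,\ldots,u_{-m})$, a matrix $g\in\GL_d(\RR)$ and $k\geq2$, we define $u_{n+1}$ by \eqref{eq:S} and \eqref{eq:fixed} when $n$ is not free, and by
$$u_{n+1}-g\sigma_{n+1}=\sum_{i=1}^{m+1}\kappa_i\,(u_{n+1-i}-g\sigma_{n+1-i})$$
when $n$ is free. From time $2w$ on, every block of $h$ steps multiplies the state of $(u_n-g\sigma_n)$ by the nilpotent matrix $C(\bb)^{h-1}C[\kappa]$. So this state vanishes from time $n_1=2w+(m+1)h$ on. The finitely many earlier terms depend continuously on $(\Sigma,g,p^{-k})$, and they equal $\sigma_n$ at $(\Sigma^*,I,0)$. Therefore there is $\eta>0$ such that
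\begin{equation}\label{eq:inO}
(u_{n+1},\ldots,u_{n-m})\in\mathcal O\quad\text{for all free $n$, whenever }\ \|\Sigma-\Sigma^*\|,\ \|g-I\|,\ p^{-k}\leq\eta.
\end{equation}

\medskip\noindent\emph{Step 2: closing it up.}
The group $\Gamma=p^\ZZ\,\GL_d(\ZZ)$ has finite covolume in $\GL_d(\RR)$. We apply the Poincar\'e recurrence theorem to right multiplication by $D$ on $\Gamma\backslash\GL_d(\RR)$. For any neighbourhood of $I$, it gives arbitrarily large $\ell$ such that
$$gD^\ell=Gg',\qquad G=p^j\gamma,\qquad j\in\ZZ,\quad\gamma\in\GL_d(\ZZ),$$
with $g,g'$ in that neighbourhood. We take it so small that $\|g-I\|\leq\eta$ and $\|g'\Sigma^*-\Sigma^*\|\leq\eta/2$. Put $N=\ell N_0$ and $k=j-N/w+1$. Taking determinants and using Lemma \ref{lem:model} $a)$, we see that $k\to\infty$ with $\ell$. We fix $\ell$ so that $N\geq n_1$, $k\geq2$ and $p^{-k}\leq\eta$. For every $\Sigma$, the state of $(u_n)$ at time $N$ is then $Gg'\Sigma^*$.

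\medskip\noindent\emph{Step 3: rounding.}
Let $T$ be large. The implied constants below may depend on all the data fixed so far, but not on $T$. For a free time $n$, consider the condition
\begin{itemize}
\item[$(B_n)$] $S_n,\ldots,S_{n+1-m}$ generate the $\Zp$--module $\Zp^d$.
\end{itemize}
We call a state $\Sigma_0$ \emph{good} if its entries lie in $p^{-j}\ZZ^d$, it satisfies $(B_0)$ and $(A_0)$ with $\Lambda_0=\ZZ_p^d$, and $\|T^{-1}\Sigma_0-\Sigma^*\|\leq\eta$. There are finitely many good states. We show that each of them can be continued, by $N$ admissible vectors $\ba_0,\ldots,\ba_{N-1}$, to a state $\Sigma_N$ such that $G^{-1}\Sigma_N$ is good.

Let $(u_n)$ be the real sequence with initial state $T^{-1}\Sigma_0$. We construct
$$S_n\in\ZZ^d,\qquad S_n=Tu_n+O(\sqrt T),\qquad1\leq n\leq N,$$
keeping $(A_n)$ and $(B_n)$ true at the free times. At the other times we use \eqref{eq:fixed}, which preserves the estimate. So let $n<N$ be free; we have to choose $t=S_{n+1}$.

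By Lemma \ref{lem:padic}, we will have $p^j\ZZ_p^d\subset\Lambda_n\subset\ZZ_p^d$ throughout, and $\Lambda_N=p^{N/w-1+k}\ZZ_p^d=p^j\ZZ_p^d$. The same lemma gives a class in $\ZZ^d$ modulo $p^K$, where $K=(m+1)k+1+j$, such that every $t$ in this class yields $(A_{n+h})$ and integral vectors $S_{n+1},\ldots,S_{n+h}$. To obtain $(B_{n+h})$ too, write
$$S_{n+h-i}=\beta_it+y_i,\qquad i=0,\ldots,m,$$
where $\beta_i\in\Zp$ and $y_i\in\Zp^d$ do not depend on $t$. Here $\beta_{h-1}=1$, $y_{h-1}=0$, and $(\beta_0,\ldots,\beta_m)$ is dominant. Let $Y$ be the $\Zp$--module generated by $y_0,\ldots,y_{m-1}$. Then $(B_{n+h})$ means that $t$ generates $\Zp^d/Y$.

The vectors $y_0,\ldots,y_m$ are obtained from $0,S_n,\ldots,S_{n+1-m}$ by a matrix in $\GL_{m+1}(\Zp)$. By $(B_n)$, the quotient $\Zp^d/Y$ is generated by $y_m$, so it is cyclic. It is also finite. Indeed, for $t$ in the above class, $(A_{n+h})$ gives $S_{n+h}=\sum_{i=1}^d\chi_iS_{n+h-i}$ with $\chi_i\in p\ZZ_p$. Since $d\leq m-1$ and $\beta_0\neq\sum\chi_i\beta_i$, the $\QQ_p$--span of $Y$ contains $t$, and hence it contains the basis $S_{n+h-1},\ldots,S_{n+h-d}$. The $y_i$ have bounded denominators and size $O(T)$, so the order of the quotient is $O(T^d)$. Lemma \ref{lem:sieve} now provides a generator $t=Tu_{n+1}+O(\sqrt T)$ in the required class.

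It remains to find $\ba_n$. As the initial state ranges over the closed ball in \eqref{eq:inO}, the tuples $(u_{n+1},\ldots,u_{n-m})$ with $n<N$ free range over a compact subset of $\mathcal O$. Hence $(S_{n+1},\ldots,S_{n-m})\in\mathcal O$ if $T$ is large. Thus \eqref{eq:S}, seen as a linear system in $\ba_n$, has a real solution in the open cube. By $(B_n)$ it also has solutions in $\Zp^m$. These are dense among the real ones, because $\Zp$ is dense in $\RR$, so we get a solution $\ba\in\mathcal Y^m$. Finally, $(A_n)$ gives a dominant $\xi\in\ZZ^m$ with $\sum\xi_iS_{n+1-i}=0$. For large $e$, the vector $\ba_n=\ba+p^{-e}\xi$ is an admissible solution.

At the end, $G^{-1}\Sigma_N$ has entries in $p^{-j}\ZZ^d$ and satisfies $(B_0)$ and $(A_0)$ with $\Lambda_0=\ZZ_p^d$. It equals $Tg'\Sigma^*+O(\sqrt T)$, so it is good.

\medskip\noindent\emph{Step 4: good states exist.}
We look for integer vectors $S_{-i}=T\sigma_{-i}+O(\sqrt T)$, $0\leq i\leq m$, such that $S_{-i}\equiv\be_i$ for $1\leq i\leq d$ and $S_0\equiv p\be_d$ modulo $p^2$. These congruences give $(A_0)$ with $\Lambda_0=\ZZ_p^d$. To get $(B_0)$, we fill in the matrix with columns $S_{-1},\ldots,S_{-d},S_0$ so that, for $i=1,\ldots,d$, the columns of its upper left $i\times(i+1)$ block generate $\Zp^i$.

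At stage $i$, we choose the first $i$ entries of row $i$ in their classes modulo $p^2$, within $O(1)$ of their targets. The upper left $i\times i$ block is congruent to the identity modulo $p$. Its cokernel over $\Zp$ is therefore finite, of order $O(T^i)$, and it is cyclic by the previous stage. We then choose the first $i$ entries of column $i+1$ by Lemma \ref{lem:sieve}.

\medskip\noindent\emph{Step 5: conclusion.}
Step 3 defines a map $\Sigma_0\mapsto G^{-1}\Sigma_N$ from a finite non--empty set to itself. Start from a periodic point, of period $\ell'$. Since \eqref{eq:S} commutes with $G$, we obtain admissible vectors with $\ba_{n+\ell'N}=\ba_n$ and a solution with $S_{n+\ell'N}=G^{\ell'}S_n$. As $j>0$, this solution is $p$--adically bounded. Property $b)$ holds at all the free times, and the last claim follows from Lemma \ref{lem:rel} $a)$.
\end{proof}

\section{The optimal rank}\label{sec:opt}

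\subsection{Patterns of type I}

Up to sign, the characteristic polynomials of the patterns of type I are the real polynomials
\begin{equation}\label{eq:f}
f=1+f_1X+\ldots+f_mX^m\pm X^{m+1},\qquad\ab{f_i}\leq\frac p2.
\end{equation}
Such a pattern is expanding of rank $r$ as soon as $f$ has a factor $F$ of degree $r$ with $F(0)=1$ and leading coefficient larger than $p$.

\begin{proposition}\label{prop:I}
There is an expanding pattern of rank $3$ if $p\geq13$ and $m\geq12$. There is one of rank $2$ if $p=3,5,7,11$ and, respectively, $m\geq4,7,8,18$.
\end{proposition}
\begin{proof}
Let $p\geq13$ and $F_0=1-2.05X+2.4X^2$. The product of $F_0$ and
$$1+1.05X+0.75X^2-0.8X^4-0.65X^5-0.3X^6$$
is
$$f_*=1-X+0.9975X^2+0.9825X^3+X^4+0.99X^5-0.8875X^6-0.945X^7-0.72X^8.$$
Put $y=\frac p2-1$ and $F=(1+yX)F_0$. The leading coefficient of $F$ is $2.4y>p$. Its roots lie in the unit disc, so the coefficients of $F/(2.4y)$ lie in $[-3,3]$. Hence $f=(1+yX)f_*+X^{m-2}F/(2.4y)$ has the form \eqref{eq:f} and is divisible by $F$.

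Now let $p\leq11$. It is enough to find $f$ as in \eqref{eq:f}, with two consecutive coefficients $f_i,f_{i+1}$ in the open interval, having a factor $F=1-yX+pX^2$ with non--real roots. Indeed, a small change of these two coefficients then makes $f$ divisible by $F+\delta X^2$ for a small $\delta>0$.

Put $g=\frac p2$ and $F=1-(g+1)X+pX^2$, whose roots are not real since $p\leq11$. Define
$$u_{-2}=u_{-1}=1,\qquad pu_j=(g+1)u_{j-1}-u_{j-2}.$$
By induction $v(u_j)=-j$ for $j\geq0$, so $u_j\neq0$. The sequence oscillates; let $J$ be the first index with $u_J<0$. Then $0<u_j<1$ for $0\leq j<J$, and $pu_J\geq-1$. The product of $F$ and $1+X+\sum_{j=0}^{J-1}(1-u_j)X^{J+1-j}$ is
$$f_*=1-gX+(g-u_{J-1})X^2+(g+pu_J)X^3+gX^4+\ldots+gX^{J+3}.$$
Hence $f=f_*-X^{m-1}F/p$ works for $m\geq J+4$. We find $J=2,3,4$ for $p=3,5,7$. For $p=11$, the term $u_j$ is a positive multiple of $\cos(j\varphi+\psi)$, where $\cos\varphi=13/(4\sqrt{11})$ and so $\varphi>\pi/16$. Positivity for $-2\leq j<J$ forces $(J+1)\varphi<\pi$, that is, $J\leq14$.

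Finally, for $p=3$ and $m=4,5$ we take $F=1-2.4X+3X^2$ and
\begin{align*}
F\cdot\left(1+0.95X+0.75X^2+\tfrac13X^3\right)&=1-1.45X+1.47X^2+\tfrac{83}{60}X^3+1.45X^4+X^5,\\
F\cdot\left(1+0.9X+0.5X^2-\tfrac13X^4\right)&=1-1.5X+1.34X^2+1.5X^3+\tfrac76X^4+0.8X^5-X^6.\qedhere
\end{align*}
\end{proof}

\subsection{Patterns of type II}

The main pattern of this subsection is
\begin{equation}\label{eq:patII}
\varepsilon=1,\qquad\bb=\left(-q-\tfrac1p,-q,\ldots,-q,q\right),\qquad\bc=\left(-\tfrac p2,\ldots,-\tfrac p2,\tfrac p2\right).
\end{equation}
It comes exponentially close to equality in the estimates that prove Theorem \ref{thm:two}.

\begin{lemma}\label{lem:growth}
Let $m\geq4$, $\tau>1$ and $\theta=\tau^{1-m}\big(\frac\tau{pq}+1-\frac2p+\frac1{q\tau}\big)$. The pattern \eqref{eq:patII} is expanding if
\begin{equation}\label{eq:star}
\tau\Big(\frac\tau q+1-\frac2p\Big)+\theta\leq2\qquad\text{and}\qquad p\,\omega^{1-m}\Big(1-\frac\theta2\Big)^m>1.
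\end{equation}
\end{lemma}
\begin{proof}
In this proof, put $g_n=g'_n=\frac p2$ if $m\mid n$, and $g_n=q$, $g'_n=q+\frac1p$ otherwise. With prescribed real quotients $\ba_n$, the linear recurrence for the $x_n^{(i)}$ in \eqref{eq:euclid} has as matrix the inverse transpose of $C(\ba_n)$. Eliminating $x_n^{(1)},\ldots,x_n^{(m)}$, we see that the inverses of the eigenvalues of $M$ are the eigenvalues of the shift by $m$ on the solutions of
$$z_{n+1}=-g_nz_n+\sum_{j=n-m+2}^{n-1}g_jz_j+g'_{n-m+1}z_{n-m+1}+z_{n-m}.$$
We have to show that the product of their two largest moduli exceeds $p^{m-1}$.

Subtract two consecutive equations and put $y_n=g_nz_n$. Since $(g'_n-1)/g_n=1-\frac2p$, we get
\begin{equation}\label{eq:y}
\frac{y_{n+1}}{g_{n+1}}=-\Big(1-\frac1{g_n}\Big)y_n+2y_{n-1}+t_n,\qquad
t_n=\vartheta_ny_{n-m+1}-\Big(1-\frac2p\Big)y_{n-m}-\frac{y_{n-m-1}}{g_{n-m-1}},
\end{equation}
where $\vartheta_n\in\{0,\frac1{pq}\}$. The solutions of \eqref{eq:y} correspond to those of the previous recurrence with an arbitrary constant added to its right side. So the shift has the same eigenvalues as before, together with one more, equal to $1$.

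Consider the solution of \eqref{eq:y} in $\RR^2$ with $y_{-1}=\be_1$, $y_0=\be_2$ and $y_j=0$ for $-m-1\leq j\leq-2$. We prove by induction that $y_{n-1},y_n$ is a basis, and that the norm
$$\|Ay_{n-1}+By_n\|_n=\ab A+\tau\ab B$$
satisfies $\|y_j\|_n\leq\tau^{j+1-n}$ for $j\leq n$. Assuming this for $n$, we have $t_n=Ay_{n-1}+By_n$ with $\ab A+\tau\ab B\leq\theta$, and
$$(2+A)\,y_{n-1}=\frac{y_{n+1}}{g_{n+1}}+\Big(1-\frac1{g_n}-B\Big)y_n.$$
Hence $\det(y_n,y_{n+1})=-g_{n+1}(2+A)\det(y_{n-1},y_n)\neq0$, and by \eqref{eq:star}
$$\|y_{n-1}\|_{n+1}\leq\frac{\tau/q+1-2/p+\ab B}{2-\ab A}\leq\frac1\tau.$$
As $\|y_n\|_{n+1}=1$, we obtain $\|\cdot\|_{n+1}\leq\tau^{-1}\|\cdot\|_n$, which completes the induction.

In $m$ steps, $\ab{\det(y_{n-1},y_n)}$ is multiplied by at least
$$\frac p2\,q^{m-1}(2-\theta)^m=p^{m-1}\cdot p\,\omega^{1-m}(1-\theta/2)^m>p^{m-1}.$$
So the product of the two largest moduli for \eqref{eq:y} exceeds $p^{m-1}$. Moreover, $\|\cdot\|_n\leq\tau^{-n}\|\cdot\|_0$ shows that $\max\{\ab{\phi(y_{n-1})},\ab{\phi(y_n)}\}\gg\tau^n$ for every non--zero linear form $\phi$. Thus at least two eigenvalues have modulus larger than $1$, and the additional eigenvalue is not among the two largest.
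\end{proof}

To reach the exact threshold, we must exclude that $L_p$ is extremely close to an integer. We use Pad\'e approximations to a binomial power, as in the work of Beukers \cite{Beu}.

\begin{lemma}\label{lem:pade}
If $p\geq211$ and $n=\lfloor L_p\rfloor$, then $\omega^n/p<1-\frac{n+1}2\,(1.98)^{-n}$.
\end{lemma}
\begin{proof}
Put $N=p-1$, $x=1/N$ and $\delta=p-(1+x)^n>0$. Since $L_p>N\log p$, we have $n\geq5N$. Let $\rho$ be the least even integer with $\rho\geq1.4\,n/\sqrt N$, so that $\rho<n$, and let
$$\Phi(u)=\frac{(n+\rho)!}{\rho!^2(n-\rho-1)!}\,(u-1)^\rho(1+x-u)^\rho u^{n-\rho-1}.$$
Expanding in beta integrals, we find $\int_0^1\Phi=P$ and $\int_0^{1+x}\Phi=(1+x)^nQ$, where
$$P=\sum_{j=0}^\rho\binom{2\rho-j}\rho\binom{n+\rho}jx^j,\qquad Q=\sum_{j=0}^\rho\binom{2\rho-j}\rho\binom{n-\rho-1+j}j(-x)^j.$$
Since $\rho$ is even, $Q$ and $R=\int_1^{1+x}\Phi$ are positive. Hence the integer $N^\rho(pQ-P)=N^\rho(R+Q\delta)$ is at least $1$. From $(1+x)^{n-1}<N$ we get
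$$N^\rho R\leq\binom{n+\rho}{2\rho+1}N^{-\rho}\leq\frac n{2\rho}\Big(\frac{en}{2\rho\sqrt N}\Big)^{2\rho}\leq\frac{\sqrt N}{2.8}\Big(\frac e{2.8}\Big)^{14\sqrt N}<\frac12.$$
Also $Q\leq4^\rho(1-x/2)^{-n}\leq4^\rho(1+x)^n<4^\rho p$. Therefore $\delta>1/(2p(4N)^\rho)$, and it suffices to prove that $(n+1)p^2(4N)^\rho<1.98^n$. The logarithm of the left side, divided by $n$, is at most
$$\frac{\log(80p^5)}{5N}+\frac{1.4\log(4N)}{\sqrt N}<0.030+0.651<\log1.98.$$
Here we used that both terms decrease with $p$, and evaluated them at $p=211$.
\end{proof}

\begin{proposition}\label{prop:II}
There is an expanding pattern of rank $2$ if $p=3,5,7,11$ and, respectively, $3\leq m\leq3,6,7,17$. There is also one if $p\geq13$ and $3\leq m<L_p+1$.
\end{proposition}
\begin{proof}
\emph{The case $p\geq7$, $m\geq4$.} We apply Lemma \ref{lem:growth} with $\tau=\frac43$. Then $\theta\leq1.03(\frac34)^{m-1}<0.435$ and $\tau(\frac\tau q+1-\frac2p)<1.55$, so the first condition in \eqref{eq:star} holds. Taking logarithms, the second one follows from $U(m)>W(m)$, where
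$$U(m)=(L_p+1-m)\log\omega,\qquad W(m)=0.59\,m\left(\tfrac34\right)^{m-1}.$$
We have $W(m)<1$ for $m\geq4$ and $W(m)<0.13$ for $m\geq16$. On the other hand, $U(m)>1$ for $p=7$, $m\leq7$ and for $p\geq11$, $m\leq15$, while $U(17)>0.8$ for $p\geq11$. This settles $m\leq17$.

Let $p\geq13$ and $m_0=\lfloor L_p\rfloor+1$. The function $U-W$ is concave for $m\geq16$, so it is enough to check the right end of the range. For $p=13$, we have $L_{13}=32.044\ldots$ and $U(33)>0.003>W(33)$. For $p\geq17$, we will use $\log\omega>1/p$ and
$$W(m)<0.003/p\qquad\text{for }m\geq\max\{47,p\}.$$
Evaluating $L_p$ at the forty primes $17\leq p\leq199$ shows that its fractional part exceeds $0.007$. The three smallest fractional parts are those of
$$L_{109}=509.0076\ldots,\qquad L_{47}=179.0249\ldots,\qquad L_{73}=311.0533\ldots.$$
For these forty primes we thus have $U(m_0)>W(m_0)$. For $p\geq211$, we have $U(m_0-1)>1/p>W(m_0-1)$, and only $m=m_0$ is left. In this case we take $\tau=1.98$. Then $\theta\leq\tau^{1-m}$ and $\tau(\frac\tau q+1-\frac2p)<1.999$, and \eqref{eq:star} follows from Lemma \ref{lem:pade} and $(1-\theta/2)^m\geq1-m\theta/2$.

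\emph{The cases $p\geq7$, $m=3$ and $p=5$.} We take $\varepsilon$ and $\bb$ as in \eqref{eq:patII}, but $\bc=\bb$. The inverses of the eigenvalues of $M$ are the $m$--th powers of the roots of
$$P(X)=X^{m+1}+qX^m-q(X^{m-1}+\ldots+X)-\tfrac1pX-1.$$
If $x,y>0$ satisfy $P(x)<0$ and $(-1)^mP(-y)>0$, then $P$ has a root larger than $x$ and a root smaller than $-y$. The pattern is then expanding if $(xy)^m>p^{m-1}$. For $p\geq7$ and $m=3$, the pair $(x,y)=(1.3,q)$ satisfies these three inequalities. For $p=5$, we have $(X-1)P=X^m(X^2+X-4)-0.2X^2+1.2X+1$, and for $m=3,4,5,6$ they are satisfied, respectively, by
$$(1.25,\,2.4),\qquad(1.4,\,2.5),\qquad(1.47,\,2.5),\qquad(1.51,\,2.55).$$

\emph{The case $p=m=3$.} We take $\varepsilon=-1$ and $\bc=\bb=(-\frac43,-1,1)$, so that $C(\bb)$ has characteristic polynomial $1-X+X^2+\frac43X^3+X^4$. For $0.9\leq y\leq1$, define $P>2.2$ by $P+1/P=1+y+y^2$. Then
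$$\big(1-(1+y)X+PX^2\big)\big(1+yX+X^2/P\big)=1-X+X^2+\Big(Py-\frac{1+y}P\Big)X^3+X^4.$$
The coefficient of $X^3$ is less than $1.21$ at $y=0.9$ and larger than $1.85$ at $y=1$, so it takes the value $\frac43$. Hence two eigenvalues of $M=C(\bb)^3$ have product $P^{-3}<\frac19$.
\end{proof}

\subsection{The ranks that force finiteness}

\begin{theorem}\label{thm:main}
Let $p$ be an odd prime, let $m\geq2$, and let $r(p,m)$ be given by \eqref{eq:rpm}.
\begin{itemize}
\item[a)] The $p$--adic Jacobi--Perron algorithm stops on every input of rank at most $r(p,m)$.
\item[b)] There is an input with a purely periodic expansion whose coordinates generate a number field of degree $r(p,m)+1$.
\item[c)] For every $r$ with $r(p,m)<r\leq m+1$, there is an input of rank exactly $r$ on which the algorithm does not stop.
\end{itemize}
\end{theorem}
\begin{proof}
Part $a)$ is contained in Theorems \ref{thm:lame} and \ref{thm:two}. Put $r_0=r(p,m)+1$.

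$b)$ Suppose that $m\geq3$. If $r_0=3$, then $p\geq13$ and $m\geq34$, and Proposition \ref{prop:I} gives an expanding pattern of rank $3$. If $r_0=2$, then Propositions \ref{prop:I} and \ref{prop:II} together give one of rank $2$. So Theorem \ref{thm:per} provides a purely periodic input of rank at most $r_0$. For $m=2$, we take the expansion of period two with
\begin{equation}\label{eq:m2}
\ba_0=\Big(2-\frac{3p+2}{p^2},\ 1+\frac1p\Big),\qquad\ba_1=\Big(q-\frac1p,\ 1\Big).
\end{equation}
These vectors are admissible, and $S_{2n}=p^n$, $S_{2n+1}=2p^n$ solves \eqref{eq:S}. By Lemma \ref{lem:rel}, the rank is at most $2$. In all cases the rank is exactly $r_0$, by $a)$.

Let $N$ be a period and $\mu=\alpha_0^{(1)}\cdots\alpha_{N-1}^{(1)}$. Starting \eqref{eq:euclid} with $z_0=1$, we have $x_N^{(i)}=x_0^{(i)}/\mu$. Hence the $\QQ$--span $V$ of $1,\alpha_0^{(1)},\ldots,\alpha_0^{(m)}$ satisfies $\mu V=V$, and so $\QQ(\mu)\subset V$. For a purely periodic MCF, $\QQ(\mu)=\QQ(\alpha_0^{(1)},\ldots,\alpha_0^{(m)})$ by \cite[Section 4]{MT2}. Thus $V$ equals this field, whose degree is therefore $r_0$.

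$c)$ The case $r=m+1$ is in \cite{MT1} and the case $r=r_0$ follows from $b)$, so let $r_0<r\leq m$. Start from the sequences given by Theorem \ref{thm:per} for the rank $r_0$. We keep only $m+1-r$ coordinates of $(S_n)$, and call $E$ the space of rational solutions of \eqref{eq:S} that they span. We will change some $\ba_n$ so that the elements of $E$ remain solutions and every other linear relation is destroyed.

Let $Z_n\subset\QQ^m$ be the space of the $\xi$ such that $\sum\xi_iS_{n+1-i}=0$ for all $S\in E$. For infinitely many $n$, which we call \emph{useful}, $Z_n$ contains a dominant vector. It is then spanned by its dominant vectors, since dominance is a $p$--adically open condition.

Let $S'\notin E$ be a rational solution for the current partial quotients. We claim that there are arbitrarily large useful $n$ and dominant $\xi\in Z_n$ with $\sum\xi_iS'_{n+1-i}\neq0$. Suppose that there is no such $\xi$ at a useful time $n$. Subtracting an element of $E$, we may assume that $S'_n=\ldots=S'_{n+1-m}=0$, and then $S'_{n+1}=S'_{n-m}\neq0$. By Lemma \ref{lem:rel} $b)$, all the later states of $S'$ are dominant, and the claim holds at every later useful time.

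For such $n$ and $\xi$, which we take in $\ZZ^m$, replace $\ba_n$ by $\ba_n+p^{-e}\xi$. If $e$ is large, this vector is admissible and the solution with the same initial state as $S'$ becomes dominant at time $n+1$. The elements of $E$ are unchanged. By Lemma \ref{lem:rel} $b)$, the initial state of $S'$ is not a relation, whatever we do at later times.

We treat in this way, at increasing times, the countably many vectors of $\QQ^{m+1}$ that are not initial states of elements of $E$. By Lemma \ref{lem:rel}, the relations of the resulting infinite MCF are exactly the initial states of $E$. Hence its rank is $r$.
\end{proof}

\subsection{Examples}

The least dimension $m$ in which every input of rank $2$ has a finite expansion is given below for the first primes. For $p\leq11$ there is no such dimension.
$$\begin{array}{c|ccccccc}
p&13&17&19&23&29&31&37\\ \hline
m&34&48&56&72&97&106&133
\end{array}$$

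\noindent In $\QQ_3$, the construction of Theorem \ref{thm:lame}, carried out with $H=10$ as long as $R_j\geq3^j$, gives the divisors $10,15,18,27$ and the expansion
$$\left(\frac9{10},\frac3{10},\frac12\right)=\left[\left(0,\frac23,-\frac23,\frac23\right),(0,0,0,1),(-1,-1,-1,0)\right].$$

\noindent Again in $\QQ_3$, the vectors \eqref{eq:m2} give the periodic MCF
$$(\alpha,\beta)=\left[\left(\overline{\frac79,\frac23}\right),\left(\overline{\frac43,1}\right)\right],\qquad3\alpha+2\beta+1=0.$$
The characteristic polynomial of its period is $(X-3)(X^2+\frac4{27}X+\frac13)$, so $\alpha$ and $\beta$ generate $\QQ(\sqrt{-239})$.

\begin{thebibliography}{99}

\bibitem{BBBP} F. Beaucoup, P. Borwein, D. W. Boyd, C. Pinner, Power series with restricted coefficients and a root on a given ray, Math. Comp. 67 (1998), 715--736.

\bibitem{BE} R. Belhadef, H.-A. Esbelin, On the complexity of $p$--adic continued fractions of rational number, arXiv:2405.14500.

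\bibitem{Beu} F. Beukers, Fractional parts of powers of rationals, Math. Proc. Cambridge Philos. Soc. 90 (1981), 13--20.

\bibitem{Bro} J. Browkin, Continued fractions in local fields, I, Demonstratio Math. 11 (1978), 67--82.

\bibitem{DFP} E. Dubois, A. Farhane, R. Paysant-Le Roux, \'Etude des interruptions dans l'algorithme de Jacobi--Perron, Bull. Austral. Math. Soc. 69 (2004), 241--254.

\bibitem{MT1} N. Murru, L. Terracini, On $p$--adic multidimensional continued fractions, Math. Comp. 88 (2019), 2913--2934; arXiv:1805.00072.

\bibitem{MT2} N. Murru, L. Terracini, On the finiteness and periodicity of the $p$--adic Jacobi--Perron algorithm, Math. Comp. 89 (2020), doi:10.1090/mcom/3540; arXiv:1901.04922.

\bibitem{MT3} N. Murru, L. Terracini, Simultaneous approximations to $p$--adic numbers and algebraic dependence via multidimensional continued fractions, Ramanujan J. 56 (2021); arXiv:1906.09570.

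\bibitem{Rom} G. Romeo, Continued fractions in the field of $p$--adic numbers, Bull. Amer. Math. Soc. 61 (2024), 343--371.

\bibitem{Schw} F. Schweiger, Multidimensional Continued Fractions, Oxford University Press, 2000.

\bibitem{Won} W. M. Wonham, On pole assignment in multi-input controllable linear systems, IEEE Trans. Automat. Control 12 (1967), 660--665.

\end{thebibliography}

\end{document}
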